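# Quadratic recurrence equations – exact explicit solution of periods five and six by the mean value, and unsolvability of all higher periods

Claude

*Autonomous unpublished manuscript*

The cycles of period 5 and 6 are solved here in radicals, with the mean value of the cycle as the independent variable. For every period $n\ge7$ it is proved that no such solution exists, because the equation linking the parameter to the mean value has the full symmetric Galois group. Parts 1 and 2 state the results, and part 3 contains the proofs.

## 1. Fixed points functions of period 5 and higher for the quadratic map

Recurrence equation for a cycle of exact period $n\ge3$:

$$z_{i+1}=z_i^2+c,\qquad z_{i+n}=z_i$$

Sum and mean value of the cycle:

$$t=z_0+\dots+z_{n-1},\qquad Z_0=t/n$$

Rukavina [1] used the mean value to solve period 4 in radicals of $c$, and proposed it as a way to higher periods. For $n\ge5$ there is no formula in radicals of $c$: by Bousch [2], the Galois group over $\mathbb C(c)$ permutes the cycles arbitrarily, and there are at least six of them. It may still be possible to give both $c$ and the cycle by radicals in $t$, which describes the branches of the bifurcation diagram exactly. This question is settled below for every period.

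In the following two solutions, finitely many values of $t$ are excluded. For any other $t$ there are exactly three complex cycles, one for each root of a cubic.

**Period 5.** With $\zeta=e^{2\pi i/5}$, put

$$\alpha_k=\frac{2\zeta^k+8\zeta^{4k}-4t}{15},\qquad \beta_k=\frac{\zeta^{2k}+4\zeta^{3k}-2t}{15},$$

$$l_1=\alpha_1\rho-\beta_1,\quad l_2=\alpha_2-\beta_2\rho,\quad l_3=\alpha_3-\beta_3\rho,\quad l_4=\alpha_4\rho-\beta_4,$$

where $\rho$ is a root of the cubic

$$l_1l_4=\rho\, l_2l_3 .$$

With $p=l_2l_3$ and $q=p/\rho$, the solution is

$$Z_1=\sqrt[5]{q\,l_1^2l_2},\qquad Z_2=\frac{Z_1^2}{l_1},\qquad Z_3=\frac q{Z_2},\qquad Z_4=\frac p{Z_1},$$

$$c=Z_0-Z_0^2-2(p+q),\qquad z_j=\sum_{k=0}^4\zeta^{jk}Z_k .$$

For example, $t=-1$, $\rho=1$ gives $p=q=11/25$ and $c=-2$.

**Period 6.** Let $e$ be a root of the cubic

$$\begin{aligned}&4(t+1)^2e^3-(t+1)(t^3+t^2-9t-25)e^2-(6t^4+14t^3+6t^2-46t-60)e\\&\qquad+t^6+2t^5+t^4-12t^3-17t^2-6t+63=0 .\end{aligned}$$

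The parameter is $c=(K+e)/4$, where

$$K=\frac{4(t+1)e^2-(2t^3+3t^2+2t-7)e+t^4+2t^3-7t^2+2t-6}{2(t+1)e-t^2-4t+9}.$$

The six points are

$$z=\frac12\left(s\pm\sqrt{2s'-s^2-4c}\right),$$

where $s$ runs over the roots of $s^3-ts^2+es+1=0$ and

$$s'=\frac{(K+t^2+1)s^2-(te+t+3)s+t-K}{2s^2-s+t+2}.\tag{1}$$

For example, $t=0$, $e=-3$ gives $c=0$ and the primitive ninth roots of unity.

**Higher periods.** The number of cycles with a given general value of $t$ is

$$\kappa=\frac1{2n}\sum_{d\mid n}\mu(n/d)\left(2^d-\binom d{d/2}\right),$$

where $\mu$ is the Möbius function and the binomial coefficient is zero for odd $d$. For $n=3,\dots,10$ this gives $1,1,3,3,9,11,28,37$.

**Theorem.** *Let $n\ge7$.*

*(a) The minimal polynomial of $c$ over $\mathbb C(t)$ has degree $\kappa$ and Galois group $S_\kappa$.*

*(b) The Galois group of the cycle points over $\mathbb C(t)$ is a subgroup of $(\mathbb Z/n)\wr S_\kappa$ containing all elements whose rotations add up to zero. For odd $n$ it is the whole wreath product.*

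*Consequently, for $n\ge3$, the parameter and the cycle are expressible by radicals in the mean value if and only if $n\le6$.*

The equation linking $t$ and $c$ is Morton's trace polynomial [4]. It is printed in [5] for $n=5$ and in [6] for $n=6$; see also [7], [8] for computations with cycle sums. Both polynomials are cubic in $c$, so the existence of solutions for these two periods is implicit in those papers. The main new result is the Theorem. To my knowledge, these Galois groups were previously determined for general $n$ only with $c$ as the variable.

## 2. Fixed points functions of period 5 and higher for the logistic map

Recurrence equation:

$$x_{i+1}=ax_i(1-x_i)$$

The substitution $z=a(\frac12-x)$, $c=\frac14a(2-a)$ gives the map of part 1. If $X_m$ is the mean value of the logistic cycle, the independent variable becomes

$$t=na\left(\tfrac12-X_m\right).$$

Periods 5 and 6 are then solved by

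$$a=1\pm\sqrt{1-4c(t)},\qquad x_j=\frac12-\frac{z_j(t)}a .$$

For $n\ge7$, no branch of $a$ is expressible by radicals in $t$, since $c$ would then be too.

## 3. Fixed points functions of period 5 and higher – explanation of the results

After counting the cycles and deriving the formulas, we prove the Theorem in two stages. A real turning point of $t$ gives one exchange of two cycles. Reduction modulo 2 and 4 then shows that the conjugates of this exchange connect all cycles.

### 3.1. The cycles with a given mean value

Let $X$ be the closure of the points of exact period $n$ in the $(z_0,c)$ plane. It is smooth and irreducible over $\mathbb C$ [2], [3]. Let $F$ be its function field.

Put $y=2z_0$, $u_i=z_{i+1}-z_i$ and $u=u_0$. Then $(u,y)$ are coordinates on the plane, and

$$u_{i+1}=u_i(u_i+y+2u_0+\dots+2u_{i-1}),\qquad t=\frac n2y+\sum_{i=0}^{n-1}(n-1-i)u_i .\tag{2}$$

The polynomial $H=z_n-z_0=u_0+\dots+u_{n-1}\in\mathbb Z[y][u]$ is monic of degree $2^{n-1}$ in $u$. The equation $\Phi\in\mathbb Z[y][u]$ of $X$ is a monic factor of $H$.

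We need an integral form of the known expansions at infinity [4]. For $U_i=u_i/y$, the equation $H=0$ becomes

$$y^{-1}U_{i+1}=U_i(U_i+1+2U_0+\dots+2U_{i-1}),\qquad 0\le i\le n-2,$$

with $U_{n-1}=-U_0-\dots-U_{n-2}$. At $y^{-1}=0$ the solutions are $U_i=(\varepsilon_{i+1}-\varepsilon_i)/2$, where $\varepsilon$ is an $n$-periodic sequence of signs with $\varepsilon_0=1$. The Jacobian matrix is triangular with diagonal entries $\pm1$. Each solution therefore extends uniquely over $\mathbb Z[[1/y]]$, and this gives all roots of $H$.

Applying this also to the divisors of $n$, we see that the roots of $\Phi$ correspond to the *primitive* sequences, those of exact period $n$. Along such a branch,

$$z_i=\varepsilon_i\frac y2+O(1),\qquad t=\frac m2y+O(1),\qquad m=\varepsilon_0+\dots+\varepsilon_{n-1}.$$

Thus the poles of $t$ are simple and correspond to the pairs $\pm\varepsilon$ of primitive sequences with $m\ne0$. There are $n\kappa$ of them, which proves the count in part 1.

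Each pole gives an embedding of $F$ in $\mathbb Q((1/t))$, called a *sheet*. Let $E$ be the field generated by all sheets and $G=\mathrm{Gal}(E/\mathbb Q(t))$. Since $E\subset\mathbb Q((1/t))$, extending the constants does not change $G$.

We label $\pm\varepsilon$ by

$$w=\sum_{\varepsilon_i=-1}T^{-i}\in W=\mathbb F_2[T]/(M),\qquad M=1+T+\dots+T^{n-1}.$$

The sheets then form a subset $\Omega\subset W$, and the time shift is multiplication by $T$. It acts freely on $\Omega$ and commutes with $G$, so $G\subset(\mathbb Z/n)\wr S_\kappa$. For $3\le n\le6$ we have $\kappa\le3$, and $G$ is solvable.

### 3.2. Periods 5 and 6

For any $n$, write $z_j=\sum_k\zeta^{jk}Z_k$, with $\zeta$ a primitive $n$-th root of unity and indices modulo $n$. The recurrence becomes

$$c=Z_0-\sum_kZ_kZ_{-k},\qquad(\zeta^k-2Z_0)Z_k=\sum_{\substack{i+j=k\\ i,j\ne0}}Z_iZ_j\quad(k\ne0).\tag{3}$$

For $n=5$, put $p_k=Z_kZ_{-k}$ and $b_k=Z_k^2Z_{3k}$. Multiplying the second equation of (3) by $Z_{-k}$ gives

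$$(\zeta^k-2Z_0)p_k=b_{3k}+2b_{4k}.$$

These four linear equations have the solution $b_k=\alpha_kp_k-\beta_kp_{2k}$. With $p=p_1$, $q=p_2$ and $\rho=p/q$, this reads $b_k=ql_k$. The formulas of part 1 now follow from the identities

$$b_1b_4=p^2q,\qquad b_2b_3=pq^2,\qquad b_1^2b_2=q^2Z_1^5 .$$

For $n=6$, we pair opposite points, as in [1]. Put $s_i=z_i+z_{i+3}$ and $d_i=z_i-z_{i+3}$. Then

$$d_{i+1}=s_id_i,\qquad s_0s_1s_2=-1,\qquad d_i^2=2s_{i+1}-s_i^2-4c .$$

Write $s=s_i$ and $s'=s_{i+1}$. Using $s_{i+2}=t-s-s'$ and $s'^2=(t-s)s'+1/s$, the relation $d_{i+1}^2=s_i^2d_i^2$ becomes

$$(2s^2-s+t+2)s'=4c(s^2-1)+s^4+2t-2s-1/s .$$

Put $e=s_0s_1+s_1s_2+s_2s_0$ and $K=4c-e$. Reduction by $s^3-ts^2+es+1=0$ gives (1).

Now multiply this relation in turn by $1/s$, $1$ and $s-t$, and sum over $i=0,1,2$. With $Y=\sum s^2s'$ we have $\sum s'/s=-Y$ and $\sum s^3s'=tY-e^2-t$. The results are

$$\begin{aligned}(t+2)Y+(t+e)K&=(4t+2)e-t^3+t+9,\\ 2Y-(t^2-2e-3)K&=t^4-t^2-2t-(3t^2+1)e,\\ Y-(te-2t+3)K&=-2(t+1)e^2+(t^3+t-4)e-t^3+3t^2-2t+3 .\end{aligned}$$

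The last two equations give $K$, and the first then gives the cubic for $e$.

For both periods, the examples in part 1 show that no denominator vanishes identically on $X$. Each of the three cycles with a general sum $t$ is recovered from its root of the cubic, so all three roots occur.

### 3.3. A real turning point

From now on $n\ge7$.

**Lemma 1.** *Some $\sigma\in G$ exchanges $T^j$ with $T^j(1+T)$ for every $j$ and fixes all other sheets.*

*Proof.* For $c<-2$, the periodic points are real and nonzero, and each periodic sequence of signs belongs to exactly one of them, depending continuously on $c$ (see [3]). Each sheet thus has a real branch over $c<-2$, with $m>0$, on which $t\to+\infty$ as $c\to-\infty$.

Consider the limit of such a branch at $c=-2$, where $0<|z_i|\le2$. The last entry of a maximal run of $j$ negative entries is below $-\sqrt2$. The entry preceding the run is below $\sqrt2$. These $j+1$ entries contribute more than $2j+2$ to $\sum(2-z_i)$. Hence $t<2n-8$ in the limit, unless there is only one run and it has length 1 or 2. So every branch other than those of $T^j$ and $T^j(1+T)$ takes every value $t\ge2n-8$.

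Let $S$ be the set of real points of $X$ with $z_0<0$ and $z_1,\dots,z_{n-2}>0$. We claim that $t>2n-8$ on $S$. Put

$$x=z_{n-1},\qquad v_j=z_{n-1-j}\ \ (1\le j\le n-2),\qquad v_{n-1}=-z_0,\qquad C=-c.$$

Then

$$v_1^2=x+C,\qquad v_{j+1}^2=v_j+C,\qquad C=x^2+v_{n-1}.$$

These relations imply $x<v_1<\dots<v_{n-1}\le C$, so $v_{j+1}^2-v_{j+1}\ge v_j$. Successively, $v_2>1$, $v_3>1.6$, $v_4>1.86$ and $v_{n-1}>v_5>1.95$. Therefore

$$v_1^2>(x+\tfrac12)^2+1.3^2,\qquad v_2^2>x^2+1.8^2,\qquad v_3>1.93 .$$

Three estimates follow.

- The inequality $\sqrt{a^2+b^2}\ge(-a+\sqrt3\,b)/2$ gives $x+v_1+v_2>2.4$.
- From $(2-v_{j+1})(1+v_{j+1})\le2-v_j$ we get $2-v_j<0.07\cdot2^{3-j}$ for $j\ge3$.
- The difference $v_2-v_1=(v_1-x)/(v_1+v_2)$ is below 1, and each later difference is less than a third of the preceding one. So $v_{n-1}-v_{n-2}<0.02$.

Together they prove the claim:

$$\begin{aligned}t&=(x+v_1+v_2)+(v_3+\dots+v_{n-3})-(v_{n-1}-v_{n-2})\\&>2.4+2(n-5)-0.14-0.02>2n-8 .\end{aligned}$$

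Since all $v_j>1.3$, the set $S$ is both open and closed in the smooth curve $X(\mathbb R)$. Its part with $c\ge-2$ is compact, and its part with $c<-2$ consists of the branches of $1$ and $1+T$. These are therefore the two ends of one arc. On this arc $t$ has a minimum $\tau>2n-8$.

The $n$ time shifts of the arc are disjoint. Each value above $\tau$ is taken at least twice on each of them, and at least once on each of the other $n(\kappa-2)$ branches. This exhausts the degree $n\kappa$. In the same way, the fibre over $\tau$ consists of $n$ double points and $n(\kappa-2)$ simple points. The loop that comes from $+\infty$ along the real axis and circles $\tau$ gives $\sigma$. ∎

Let $N\subset G$ be generated by the conjugates of $\sigma$, and let $B$ be the $N$-orbit of the sheet $1$. Then $1+T\in B$. Since $N$ is normal, $B$ is a block: its images under $G$ are equal or disjoint. Our aim is to prove $B=\Omega$.

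### 3.4. Reduction modulo 2

Let $\mathbb F=\overline{\mathbb F}_2$, and let $O$ be the ring of integers of the completed maximal unramified extension of $\mathbb Q_2$. Thus $O/2O=\mathbb F$. We extend the constants to $O[1/2]$.

Put $A=W^\times$. Write $W=\prod W_P$ for the primary decomposition, where $P$ runs over the irreducible factors of $M$.

Modulo 2, equation (2) reads $u_{i+1}=u_i^2+yu_i$. This is the Carlitz module, and the roots of $H$ are its $M$-torsion points. We use these classical facts [9], [10]:

- The torsion points form a module isomorphic to $W$, and their Galois group over $\mathbb F(y)$ is $A$.
- At a place where $y$ is a root of $P$, the inertia group is $W_P^\times$. Two torsion points take the same value there exactly when their difference lies in $W_P$.

Our labels give such an isomorphism of modules. Indeed, the coefficient of $y$ in $u_i$ modulo 2 records whether $\varepsilon_{i+1}\ne\varepsilon_i$. This sequence of coefficients determines $w$, is additive in both $u$ and $w$, and is shifted by $T$.

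Put $\eta=2t/n$ for odd $n$ and $\eta=t$ for even $n$. Call a sheet *integral* if $n$ is odd, or if $n$ is even and $m/2$ is odd.

On an integral sheet, $\eta/y$ is a unit of $O[[1/y]]$, so $u,y\in O((1/\eta))$. For odd $n$, (2) gives $\eta\equiv y$ modulo 2. For even $n$ it gives

$$\eta\equiv\frac n2y+v,\qquad v=u_0+u_2+\dots+u_{n-2},\qquad v(v+y+1)\equiv H=0 .\tag{4}$$

So on all integral sheets $\eta\equiv y+1$ if $4\mid n$, and $\eta\equiv y$ otherwise.

On a non-integral sheet, $\eta=hy+\sum_{j\ge0}e_jy^{-j}$, with integers $e_j$ and an even integer $h\ne0$. Then $y'=hy$ satisfies

$$y'=\eta-\sum_{j\ge0}e_jh^jy'^{-j}.$$

Iteration from $y'=\eta$ converges both formally and 2-adically. Hence $u$ and $y$ lie in $O((1/\eta))[1/2]$ and are 2-adic limits of rational functions of $\eta$. Also, $y$ has negative valuation.

The 2-adic valuation of Laurent series thus defines a valuation on $E$. Let $D\subset G$ be its decomposition group. By continuity, **$D$ fixes every non-integral sheet**. Since $D$ maps onto the automorphism group of the residue extension, **$D$ acts on the integral sheets as $A$**.

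We need one more subgroup for each factor $P\ne T+1$. Choose a place of the residue field at which the reduction of $y$ is a root of $P$. It determines a maximal ideal $\mathfrak m$ in the integral closure $R$ of $O[\eta]$ in $E$. Let $G_P$ be the stabilizer of $\mathfrak m$. It contains elements of $D$ inducing the inertia group $W_P^\times$.

Each integral sheet $w$ specializes at this place to a closed point $\xi_w$ of

$$\mathcal X=\operatorname{Spec}O[u,y]/(\Phi).$$

This hypersurface is normal, since its generic fibre is smooth and its special fibre is reduced. Near $\xi_w$, the function $\eta$ equals $y$ or $y+1$ on the special fibre; for even $n$ this follows from (4), as $y(\xi_w)\ne1$. By Zariski's main theorem, the local ring at $\xi_w$ is therefore a localization of the integral closure of $O[\eta]$ in $F$.

The standard properties of decomposition groups now give:

**(i)** The $G_P$-orbit of $w$ consists of the sheets specializing to $\xi_w$. It equals $(w+W_P)\cap\Omega$.

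**(ii)** The sheet $w$ identifies the completed local ring $\mathcal O_w$ at $\xi_w$ with the invariants, in $\widehat R_{\mathfrak m}$, of the stabilizer of $w$ in $G_P$.

Put $w_0=1+T$ if $n\equiv2\pmod4$, and $w_0=1$ otherwise. This is an integral sheet in $B$.

**Lemma 2.** *If $Aw_0\subset B$, then $B$ contains every integral sheet.*

*Proof.* For $P\ne T+1$, the subset $W_P^\times w_0$ of $B$ fills at least three quarters of $w_0+W_P$. By (i), every element of $G_P$ maps $B$ to a block meeting $B$. Thus $G_P$ preserves $B$.

The non-primitive labels form a union of ideals. Replacing a component by a unit therefore preserves primitivity. By (i), the groups $G_P$ carry any integral sheet to one whose components at all $P\ne T+1$ are units.

That sheet lies in $Aw_0$. For odd $n$ there is no component at $T+1$. For $4\mid n$, an integral sheet has an odd number of minus signs, so this component is a unit. For $n\equiv2\pmod4$ the number is even, so the component in $W_{T+1}=\mathbb F_2$ is zero. ∎

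### 3.5. Even periods

The sheets $1$ and $1+T$ have $m=n-2$ and $m=n-4$. One of them is non-integral, hence fixed by $D$. So $D$ preserves $B$. By Lemma 2, $B$ contains all integral sheets and at least one more.

By Möbius inversion,

$$\sum_{\varepsilon\text{ primitive}}\varepsilon_0\cdots\varepsilon_{n-1}=\sum_{\substack{d\mid n\\ d\text{ even}}}\mu(d)2^{n/d}=-\sum_{\substack{d\mid n\\ d\text{ odd}}}\mu(d)2^{n/(2d)} .$$

Up to sign, the left side is the difference between the numbers of primitive sequences with $m/2$ odd and with $m/2$ even. The last sum counts the primitive sequences with $\varepsilon_{i+n/2}=-\varepsilon_i$. These have $m=0$ and give no sheets. Hence at least half of the sheets are integral. The block $B$ contains more than half of $\Omega$, so $B=\Omega$.

### 3.6. Odd periods

All sheets are now integral. The set $\Gamma=A\cap B$ is the stabilizer of $B$ in $A$, and it contains $\gamma=1+T$. By Lemma 2, it suffices to prove $W_P^\times\subset\Gamma$ for every $P$.

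Take $\zeta\in O$. The $Z_k$ with $k\ne0$ are $O$-linear combinations of the $u_i$. Together with $\eta=2Z_0$, they generate the coordinate ring of $\mathcal X$. Equation (3) reads

$$(\zeta^k-\eta)Z_k=Z_{k/2}^2+2Q_k,\qquad Q_k=\sum Z_iZ_j ,\tag{5}$$

where the sum runs over the $(n-3)/2$ unordered pairs of distinct nonzero indices with $i+j=k$. On the special fibre, $a\in A$ fixes $\eta$ and multiplies $Z_j$ by $\chi_j(a)=a(\zeta^j)\in\mathbb F^\times$.

Fix $P$ of degree $r$, and let $\zeta^k$ reduce to its chosen root. Put

$$\nu=2^r-1,\qquad Z=Z_k,\qquad I=\{k,2k,\dots,2^{r-1}k\}.$$

For $a\in A$, consider the local fibre ring $\mathcal O_a/(2,\eta-\zeta^k)$.

For $j\notin I$, iterating (5) gives a separable equation for $Z_j$, so $Z_j$ is constant in this ring. The constant is nonzero. Otherwise all $Z_{2^sj}$ would vanish, and a second component of $W$ would specialize to zero.

For $0\le s<r$, (5) shows that $Z_{2^sk}$ is a nonzero constant times $Z^{2^s}$. The fibre ring is therefore $\mathbb F[Z]/(Z^\ell)$, where $\ell$ is the number of sheets in $a+W_P$. This number is $\nu+1$ or $\nu$, independently of $a$.

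**Case $\ell=\nu+1$.** The group $G_P$ is doubly transitive on $a+W_P$, because $W_P^\times$ fixes one element and is transitive on the others. A block containing two elements of this coset contains all of it.

Suppose $W_P^\times\not\subset\Gamma$. Then the block $aB=\gamma aB$ meets $a+W_P$ only in $a$, and meets $\gamma a+W_P$ only in $\gamma a$. Thus $a$ and $\gamma a$ have the same stabilizer in $G_P$. By (ii), we obtain an isomorphism

$$\theta:\mathcal O_{\gamma a}\longrightarrow\mathcal O_a\qquad\text{over }O[\eta].$$

Modulo 2, $\theta$ is induced by $\gamma$. To see this, note that the special fibre is reduced and has two branches at either point, of degrees $\nu$ and $1$ over the $\eta$-line. On the first, the two maps agree because the reductions of the sheets $a$ and $\gamma a$ differ by $\gamma$. On the second, there is only one isomorphism over the $\eta$-line.

The ring $\mathcal O_a/(\eta-\zeta^k)$ has no 2-torsion, since $\eta-\zeta^k,\,2$ is a system of parameters in a Cohen–Macaulay ring. In it, $Z_{k/2}^2=-2Q_k$. A congruence modulo 2 gives a congruence of squares modulo 4. Squaring $\theta(Z_{k/2})\equiv\chi_{k/2}(\gamma)Z_{k/2}$ and dividing by 2 therefore gives

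$$\theta(Q_k)=\chi_k(\gamma)Q_k\qquad\text{in the fibre ring.}$$

For $i+j=k$ we have $\chi_i(\gamma)\chi_j(\gamma)-\chi_k(\gamma)=\zeta^i+\zeta^j$, which is nonzero in $\mathbb F$ when $i\ne j$. Transporting the last identity from $\xi_a$ to $\xi_1$, we get

$$\sum\chi_i(a)\chi_j(a)\,(\zeta^i+\zeta^j)Z_iZ_j=0\quad\text{in }\mathbb F[Z]/(Z^{2^r}),\quad\text{for all }a\in A.\tag{6}$$

Every $Z_iZ_j$ in this sum is nonzero, since its order in $Z$ is below $2^r$.

The characters $\chi_i\chi_j$ are distinct. Indeed, $\chi_j$ is faithful on its cyclic factor of $A$, and $\chi_{2j}=\chi_j^2$. By uniqueness of binary expansions, the product determines $\{i,j\}$ unless this pair is a whole orbit under doubling. The only such pair is $\{n/3,2n/3\}$, whose sum is $0\ne k$.

So (6) contradicts the linear independence of characters, and $W_P^\times\subset\Gamma$.

**Case $\ell=\nu$.** Here the label with component 0 at $P$ and 1 elsewhere is not primitive. So all other factors of $M$ divide $T^d-1$ for some proper divisor $d$ of $n$, and $P$ is the only factor with roots of order $n$. Hence 2 generates $(\mathbb Z/n)^\times$. We may take $k=1$, and

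$$r=\varphi(n)\ge6,\qquad 2^{r/2}\equiv-1\pmod n .$$

All other factors fall under the first case. Thus $\Gamma_P=\Gamma\cap W_P^\times$ contains the $P$-component of $\gamma$. Its order $f$ divides $\nu$, and $(1+\zeta)^f=1$ in $\mathbb F$.

The special fibre has a single branch at $\xi_1$. On it, (5) shows that $\eta-\zeta$ is a unit times $Z^\nu$. Hence $\mathcal O_1=O[[Z]]$.

Put $b=2^{r/2}+1$. In $Q_1$ modulo $(2,Z^\nu)$, the power $Z^{b+1}$ comes from the pair $\{2,-1\}$ and from no other. Also $Z_{1/2}^2\in(4,Z^{2^r})$. By (5),

$$\text{the coefficient of }Z^b\text{ in }\eta\text{ is not divisible by }4.\tag{7}$$

Suppose $f<\nu$, so that $f\le\nu/3$. The stabilizer of $B$ in $G_P$ has $\Gamma_P$ as its orbit through $1$. By (ii), its invariants form a subring over which $O[[Z]]$ has degree $f$. This subring contains $\eta$ and the norm $g$ of $Z$. The conjugates of $Z$ reduce to $\chi_1(a)Z$ for $a\in\Gamma_P$, so

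$$g=Z^f+2g_1,\qquad g_1\in O[[Z]].$$

By Weierstrass preparation, $O[[Z]]$ also has degree $f$ over the normal ring $O[[g]]$. The subring is therefore $O[[g]]$, and for some power series $h$,

$$\eta=h(g)\equiv h(Z^f)+2h'(Z^f)g_1\pmod4 .$$

Modulo 2, $h-\zeta$ has order $\nu/f$, so $h'(Z^f)$ is divisible by $Z^{\nu-f}$. Since $b<2\nu/3\le\nu-f$, statement (7) forces $f\mid b$. In $\mathbb F$ this gives

$$1=(1+\zeta)^b=(1+\zeta^{-1})(1+\zeta)=\zeta+\zeta^{-1}.$$

Then $\zeta$ has order 3, a contradiction. So $\Gamma_P=W_P^\times$, and $B=\Omega$ for odd $n$ as well.

### 3.7. The Galois group

The group $N$ is transitive on $\Omega$. Its image in $S_\kappa$ is transitive and generated by transpositions, so it is $S_\kappa$. In particular, there is no field strictly between $\mathbb C(t)$ and the field of $T$-invariant functions on $X$.

The function $c$ is $T$-invariant. It is not rational in $t$, because $c\sim-(t/m)^2$ on each sheet, and both $m=n-2$ and $m=n-4$ occur. So it generates that field, which proves (a).

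For (b), choose $\kappa-1$ conjugates of $\sigma$ whose transpositions form a tree. Number the sheets by $(\mathbb Z/n)\times\{1,\dots,\kappa\}$ so that these elements generate the standard $S_\kappa$. Any other conjugate is a standard transposition times a pair of opposite rotations $(j,-j)$. Since $N$ is transitive, these $j$ generate $\mathbb Z/n$. Hence $N$ contains every element of total rotation zero.

For odd $n$, take $P$ with roots of order $n$, and a generator $a$ of $W_P^\times$. On the set $W_P^\times$, the total rotation of $a$ is $a^{\nu/n}$, a generator of $\langle T\rangle$. The sheets with zero $P$-component are fixed by $a$. All labels with nonzero $P$-component are sheets, and they project onto $W_P^\times$ with fibres whose size is a power of 2. So the total rotation of $a$ on $\Omega$ is again a generator. This proves (b).

Finally, $\kappa\ge5$ for $n\ge7$. Five different cycles are given by one minus sign, by two minus signs at distance 1, 2 or 3, and by three consecutive minus signs. Thus $S_\kappa$ is not solvable, and no branch of $c$ is expressible by radicals in $t$. ∎

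## 4. Conclusion

The mean value, which solves period 4, also gives exact parametric solutions for periods 5 and 6, and for no higher period. For every $n\ge7$, the equation for the parameter has the largest Galois group that its degree allows.

Two questions are left open: whether the whole wreath product also occurs for even $n$, and whether some other auxiliary variable gives a solution in radicals for a period $n\ge7$.
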